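\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oX}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

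\title{Crystallization in hard-core lattice systems with a volume allocation: a short proof and a corrected statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of high-fugacity crystallization under He's volume allocation criterion.
The theorem originally stated under this criterion, that every perfect configuration generates a phase with defect probability $O(z^{-1})$, is false, as a mixture of squares and dominoes shows.
We prove a corrected theorem, with converses showing that it contains every true instance of the original.
The proof uses no cluster expansion and quotes no result of Pirogov--Sinai theory.
Its central step is an application of the intermediate value theorem followed by one induction.
\end{abstract}

\section{Introduction}

He~\cite{He} recently introduced a criterion for crystallization in hard-core lattice systems that extends those of~\cite{JL,HJ}.
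It asks for a rule that shares space among the particles and is optimized by finitely many \emph{perfect configurations} $\oX^q$.
The main result~\cite[Theorem~2.3]{He} asserts that, for large inverse temperature $\beta$ and \emph{every} $q$, there is a periodic extremal Gibbs measure $\P^q_\beta$ with
\begin{equation}\label{eq:claim}
\P^q_\beta(F\text{ is }q'\text{-correct})=\delta_{qq'}+O(z^{-1}),\qquad z:=e^{\beta\mu_{\min}}.
\end{equation}
Here $\mu_{\min}$ is the least chemical potential, and the event says that the configuration agrees with $\oX^{q'}$ around a fixed supercell $F$.
The aim of this note is a simpler proof.

The statement has to be corrected first, since it fails in two ways (Proposition~\ref{prop:counter}).
A perfect configuration need not generate a phase, and a defect in a mixture may cost less than $\mu_{\min}$.
The gap in~\cite{He} is in the last step: the result of Mazel--Stuhl--Suhov~\cite{MSS} invoked there provides phases only for the \emph{stable} ground states.
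Unstable ground states are known to occur in hard-core models~\cite{MSS2}, and the later work of Barg--He--Wang~\cite{BHW} on maximal hard-core models includes the restriction to stable ones.
Under the hypotheses of~\cite{He}, Theorem~\ref{thm:main} below constructs the phases that do exist, with the sharp error rate.
It yields~\eqref{eq:claim} for every model and every $q$ for which~\eqref{eq:claim} is true.

The existing route identifies the periodic ground states, checks the Peierls condition, and then appeals through~\cite{MSS} to Zahradn\'ik's theory~\cite{Z}; see~\cite[Chapter~7]{FV} and~\cite[Section~3]{BHW} for detailed accounts.
That theory relies on cluster expansions.
To control the unstable phases, it also separates small contours from large ones and sums the latter with the help of an auxiliary polymer model.
Of these steps we keep only the Peierls condition.
We give each perfect configuration a gas of contours with capped weights and one real parameter, and choose the parameters so that all the gases have the same pressure.
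The volume terms then cancel for stable and unstable phases alike, and a short induction shows that the cap has no effect.

\begin{remark}
The ingredients have precedents, and our contribution lies in how they are combined.
Contour models with a parameter are due to Pirogov--Sinai~\cite{PS}, who construct them by a fixed-point argument.
The closest earlier work is the inductive approach of Koteck\'y--Preiss~\cite{KP}.
Truncation comes from~\cite{Z}, and equating the pressures of truncated models by continuity appears in~\cite{LMP}.
Section~\ref{sec:peierls} condenses the argument of~\cite{He}, whose compactness step goes back to~\cite{HS}.
Lemma~\ref{lem:label} uses Tim\'ar's parity argument~\cite{T}.
Lemma~\ref{lem:gas} combines an induction in the manner of Dobrushin~\cite{D,BFP} with lexicographic telescoping as in~\cite{GK}.
Extremality is obtained by van den Berg's exchange argument~\cite{vdB}.
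Everything we use from these works is proved below.
\end{remark}

\section{Volume allocations and crystallization}

\subsection{The model}

The setting is that of~\cite{He}, with $d\ge2$ as required by~\cite{MSS}.
Fix a full-rank lattice $\bL\subset\R^d$, a finite union $\bG$ of its cosets, bounded non-empty \textbf{tiles} $T_1,\dots,T_k\subset\R^d$, and chemical potentials $\mu_1,\dots,\mu_k>0$.
A \textbf{particle} $x=(a,i)$ has site $a\in\bG$, tile $T_x:=a+T_i$, and chemical potential $\mu_x:=\mu_i$.
A \textbf{configuration} is a set of particles with distinct sites whose tiles have disjoint interiors.
The space $\Omega$ of configurations is compact under local convergence.
A probability measure on $\Omega$ is \textbf{Gibbs} if, given the particles outside a bounded region, each possible completion has probability proportional to $\exp(\beta\sum\mu_x)$, the sum being over the particles in the region.

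\subsection{The assumptions}

\begin{definition}
Let $\lambda$ be an $\bL$-invariant measure on an $\bL$-invariant set $S\subset\R^d$.
A \textbf{volume allocation} assigns to each non-empty $X\in\Omega$ and each $x\in X$ a measurable function $\phi_x(\cdot\mid X):S\to[0,1]$ such that, $\lambda$-almost everywhere:
\begin{enumerate}[nosep]
\item $\phi_{a+x}(a+\cdot\mid a+X)=\phi_x(\cdot\mid X)$ for $a\in\bL$;
\item $\liminf_n\phi_x(\cdot\mid X_n)\ge\phi_x(\cdot\mid X)$ whenever $X_n\to X$;
\item $\sum_{x\in X}\phi_x(\cdot\mid X)=1$.
\end{enumerate}
We write $v(x\mid X):=\int_S\phi_x(\cdot\mid X)\,d\lambda$.
\end{definition}

\begin{assumption}\label{asm:1}
For some volume allocation and some $p_*>0$, the \textbf{excess} $\xi(x\mid X):=p_*v(x\mid X)-\mu_x$ is always non-negative.
The non-empty configurations in which every excess vanishes, called \textbf{perfect}, form a finite non-empty family $(\oX^q)_{q\in Q}$.
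\end{assumption}

A \textbf{supercell} is a set $F=B[0,1)^d$ such that $\cL^F:=B\Z^d$ is a full-rank sublattice of $\bL$.
We identify the \textbf{cell} $Bt+F$ with $t\in\Z^d$.
Distances between cells are taken in the supremum norm, cells at distance one are adjacent, and connectedness refers to this adjacency.
For $\Lambda\subset\Z^d$, let $\Lambda^+$ be the set of cells within distance one of $\Lambda$, let $\partial\Lambda:=\Lambda^+\setminus\Lambda$, and let $X_\Lambda$ be the set of particles of $X$ with sites in the cells of $\Lambda$.
A cell $t$ is \textbf{$q$-correct}, or has \textbf{label} $q$, if $X$ agrees with $\oX^q$ on the block $\{t\}^+$.
Cells without a label are \textbf{incorrect} and form the set $\Inc(X)$.

\begin{assumption}\label{asm:2}
There is a supercell $F$ such that every $\oX^q$ is $\cL^F$-invariant, particles in cells at distance at least two never overlap, and $\phi_x(\cdot\mid X)=\phi_x(\cdot\mid\oX^q)$ almost everywhere whenever $F$ is $q$-correct and $x\in X$ has its site in $F$.
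\end{assumption}

By covariance, the last property holds in every cell.
Distinct perfect configurations differ in every cell, so labels are unique and adjacent correct cells have the same label.
Let $M$ be the number of possible contents of a cell.

\subsection{Crystallization}

Call $X\in\Omega$ a \textbf{perturbation} of $\oX^q$ if the two differ in finitely many cells.
Its energy, and the least energy of a defect in $\oX^q$, are
\[
E(X):=\sum_{x\in\oX^q\setminus X}\mu_x-\sum_{x\in X\setminus\oX^q}\mu_x,
\qquad
\Delta_q:=\inf\{E(X)\mid X\ne\oX^q\text{ is a perturbation of }\oX^q\}.
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{asm:1} and~\ref{asm:2}, every $\Delta_q$ is positive, and there are constants $\beta_0,C>0$ such that for each $\beta\ge\beta_0$ there is a non-empty set $Q_\beta\subset Q$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $q\in Q_\beta$, there is an $\cL^F$-invariant, extremal Gibbs measure $\P^q_\beta$ with
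\[
\bigl|\P^q_\beta(F\text{ is }q'\text{-correct})-\delta_{qq'}\bigr|\le Ce^{-\beta\Delta_q}\qquad\text{for all }q'\in Q.
\]
\item For $q\notin Q_\beta$, every Gibbs measure $\P$ has $\inf_t\P(t\text{ is }q\text{-correct})\le1/4$.
\item For $q\in Q$, every $\cL^F$-invariant Gibbs measure $\P$ has $\P(F\text{ is not }q\text{-correct})\ge C^{-1}e^{-\beta\Delta_q}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that~\eqref{eq:claim} holds for some $q$ and some $\cL^F$-invariant Gibbs measures.
Then (b) forces $q\in Q_\beta$ for all large $\beta$, and (c) forces $\Delta_q\ge\mu_{\min}$.
Under these two conditions, (a) is the assertion of~\cite{He} for $q$.
Parts (b) and (c) thus show that nothing true has been lost; the proof of (a) does not use them.
If all the $\mu_i$ are equal, then $\Delta_q$ is a positive integer multiple of $\mu_{\min}$, so the error in (a) is $O(z^{-1})$.
\end{remark}

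\subsubsection{The Peierls condition}\label{sec:peierls}

By periodicity, covariance, and the partition of unity, the particles of $\oX^q$ in one cell have total chemical potential
\[
p_*\sum_{x\in\oX^q_{\{0\}}}\sum_{a\in\cL^F}\int_{(a+F)\cap S}\phi_x(\cdot\mid\oX^q)\,d\lambda
=p_*\int_{F\cap S}\sum_{x\in\oX^q}\phi_x(\cdot\mid\oX^q)\,d\lambda=p_*\lambda(F\cap S),
\]
which does not depend on $q$.
Hence the cell energy $u_t(X):=p_*\lambda(F\cap S)-\sum_{x\in X_{\{t\}}}\mu_x$ vanishes on all correct cells, and $E(X)=\sum_{t\in\Inc(X)}u_t(X)$ for every perturbation $X$.

\begin{proposition}\label{prop:peierls}
There is $\tau>0$ such that $E(X)\ge\tau|\Inc(X)|$ for every perturbation $X$ of a perfect configuration.
\end{proposition}

\begin{proof}
Let all cells outside the finite set $\Lambda$ be $q$-correct.
By Assumption~\ref{asm:2}, the particles outside $\Lambda$ have the same allocations in $X$ and $\oX^q$.
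By the partition of unity, the particles in $\Lambda$ then have the same total volume in both.
Therefore
\begin{equation}\label{eq:excess}
E(X)=\sum_{x\in X}\xi(x\mid X).
\end{equation}

Call a configuration \emph{dense} if no block $\{t\}^+$ is empty.
The dense configurations in which the cell $0$ is incorrect form a compact set, and each of them has a particle of positive excess.
This set is thus covered by the increasing sets
\[
\{X\mid\text{some particle in a cell within distance $n$ of $0$ has excess greater than }1/n\},\qquad n\ge1,
\]
which are open by Fatou's lemma.
So a single $n$ suffices.
A particle is within distance $n$ of only $(2n+1)^d$ cells, and~\eqref{eq:excess} gives $E(X)\ge n^{-1}(2n+1)^{-d}|\Inc(X)|$ for dense perturbations.

Any perturbation can be made dense by finitely many insertions of a particle into the central cell of an empty block.
Each insertion lowers $E$ by at least $\mu_{\min}$ and $|\Inc|$ by at most $3^d$.
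We may therefore take $\tau:=\min\{n^{-1}(2n+1)^{-d},3^{-d}\mu_{\min}\}$.
\end{proof}

In particular, $\Delta_q\ge\tau$.
Since $u_t$ takes finitely many values, $E$ takes finitely many values below any bound, so $\Delta_q$ is attained.

\subsubsection{Contours}

A \textbf{polymer} is a finite, non-empty, connected set $A$ of cells.
Its \textbf{holes} are the finite components of $A^c$.
Let $V(A)$ be the union of $A$ and its holes, and let $I(A):=V(A)\setminus A^+$.
A finite set is \textbf{solid} if its complement is connected.
As $d\ge2$, the sets $V(A)$, $I(A)$, and $J\setminus A^+$ for a hole $J$ are solid.
A solid set that contains $A$ contains $V(A)$.

Two polymers are \textbf{compatible} if their distance is at least two.
Each then lies in one component of the complement of the other.
Consequently, either they are nested, say $V(A')\subset I(A)$, or $\dist(V(A),V(A'))\ge2$.
A family $\cA$ is \textbf{external} if the latter holds for all its pairs, and we write $V(\cA):=\bigcup_{A\in\cA}V(A)$.
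The \textbf{contours} of a perturbation $X$ are the components of $\Inc(X)$.
They are pairwise compatible, and the outermost ones, called \textbf{external contours}, form an external family.

We allow a field $h\in[0,1]^Q$ for the sake of Theorem~\ref{thm:main}(b); part (a) needs only $h=0$.
For solid $\Lambda$, let $\Omega_q(\Lambda)$ be the set of configurations in which every cell outside $\Lambda$ is $q$-correct.
Weight such a configuration by the product over $t\in\Lambda$ of $e^{h_r}$ if $t$ has label $r$, and of $e^{-\beta u_t}$ if $t$ is incorrect.
Let $Z_q(\Lambda)=Z^h_q(\Lambda)$ be the total weight and $\P^h_{q,\Lambda}$ the associated probability measure.
Let $W_q(A)$ be the part of $Z_q(V(A))$ contributed by the configurations having $A$ as a contour.

\begin{proposition}\label{prop:contours}
For solid $\Lambda$,
\begin{equation}\label{eq:external}
Z_q(\Lambda)=\sum_{\cA\text{ external in }\Lambda}e^{h_q|\Lambda\setminus V(\cA)|}\prod_{A\in\cA}W_q(A),
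\end{equation}
each term being the weight of the configurations whose family of external contours is $\cA$.
Moreover,
\begin{equation}\label{eq:holes}
W_q(A)\le\bigl(Me^{3^d-\beta\tau}\bigr)^{|A|}\prod_{J\text{ hole of }A}\ \max_{r\in Q}Z_r(J\setminus A^+).
\end{equation}
\end{proposition}

The proof rests on one topological fact.

\begin{lemma}\label{lem:label}
If $A$ is a contour and $J$ is a component of $A^c$, then all cells of $J\cap A^+$ have the same label.
\end{lemma}

\begin{proof}
These cells are correct.
Fix a label $r$ occurring among them, and mark the edges between $A$ and the $r$-correct cells of $J$.
If a triangle has a marked edge, its third vertex is in $A$ or is an $r$-correct cell of $J$, so it has exactly two marked edges.
Every cycle of our graph is a sum of triangles modulo two, because unit cubes are cliques and unit squares generate the cycles of the nearest-neighbor lattice.
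So every cycle has an even number of marked edges.
If a second label occurred in $J\cap A^+$, joining cells of the two labels through $J$ and through $A$ would give a cycle with exactly one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contours}]
We use the following cutting rule.
Suppose that all cells of $\partial U$, or all cells of $\partial(U^c)$, are $r$-correct.
Then $X$ agrees with $\oX^r$ on both of these layers.
Hence $X_U\cup\oX^r_{U^c}$ is a configuration, in which the cells of $U$ keep their status and all other cells are $r$-correct.

Let $X\in\Omega_q(\Lambda)$ have external contours $\cA$.
Every cell outside $V(\cA)$ is $q$-correct.
Indeed, along a path from it to infinity the label is constant outside $V(\cA)$, and by Lemma~\ref{lem:label} it is the same just before and just after each visit to a set $V(A)$.
Cutting with $U=V(A)$ gives, for each $A\in\cA$, a configuration counted by $W_q(A)$.
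Conversely, any choice of these can be pasted into $\oX^q$, since the sets $V(A)$ are at distance at least two.
This proves~\eqref{eq:external}.

Now let $X$ be counted by $W_q(A)$.
There are at most $M^{|A|}$ choices of $X_A$, and $X_A$ determines the label $r(J)$ of $J\cap A^+$ for every component $J$ of $A^c$.
Cutting with $U=J^c$ for each $J$ in turn leaves a perturbation whose incorrect set is $A$.
Thus $\sum_{t\in A}u_t(X)\ge\tau|A|$ by Proposition~\ref{prop:peierls}.
For a hole $J$, cutting with $U=J$ encodes $X_J$ by an element of $\Omega_{r(J)}(J\setminus A^+)$.
The remaining cells of $V(A)$ lie in $\partial A$, so they number at most $3^d|A|$ and contribute at most $e$ each.
This proves~\eqref{eq:holes}.
\end{proof}

\subsubsection{Equalizing the pressures}

The number of polymers of size $n$ containing a given cell grows at most exponentially, and $V(A)$ has diameter less than $|A|$.
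We can therefore fix $\eps=\eps(d)\in(0,1)$ such that
\begin{equation}\label{eq:small}
\sum_{A:\,0\in V(A)}|V(A)^+|\,(e\eps)^{|A|}\le\frac14.
\end{equation}
Put $c:=\sum_{t\in\Z^d}e^{-\|t\|_\infty}$, and define $\eta$ and $\beta_0$ by
\[
\eta:=Me^{3^d(1+2c)-\beta\tau}=\eps\,e^{-(\beta-\beta_0)\tau}.
\]
From now on $\beta\ge\beta_0$, so that $\eta\le\eps$.

\begin{proposition}\label{prop:stable}
For each $h\in[0,1]^Q$ there is a non-empty set of labels, called \textbf{stable}, such that for stable $q$, solid $\Lambda$, and distinct polymers $A_1,\dots,A_n$,
\begin{equation}\label{eq:bound}
\P^h_{q,\Lambda}(A_1,\dots,A_n\text{ are external contours})\le\prod_{i=1}^n\min\bigl\{\eta^{|A_i|},W_q(A_i)\bigr\}.
\end{equation}
The set of $h$ for which a given label is stable is closed.
\end{proposition}

We first estimate the partition function of a dilute gas.
Let $w$ be a translation-invariant function on polymers with $0\le w(A)\le\eps^{|A|}$.
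For finite $\Lambda$, let $\Xi_w(\Lambda)$ be the sum of $\prod_Aw(A)$ over all families of pairwise compatible polymers contained in $\Lambda$.

\begin{lemma}\label{lem:gas}
There is a number $f(w)\ge0$, continuous under pointwise convergence of $w$, such that $\bigl|\log\Xi_w(\Lambda)-f(w)|\Lambda|\bigr|\le c|\partial\Lambda|$ for every finite $\Lambda$.
\end{lemma}

\begin{proof}
Sorting families by the polymer containing $t$, if any, gives
\begin{equation}\label{eq:recursion}
g(t,\Lambda):=\log\frac{\Xi_w(\Lambda)}{\Xi_w(\Lambda\setminus\{t\})}
=\log\Bigl(1+\sum_{A:\,t\in A\subset\Lambda}w(A)\frac{\Xi_w(\Lambda\setminus A^+)}{\Xi_w(\Lambda\setminus\{t\})}\Bigr)\ge0.
\end{equation}
If $A^+=\{t_1,t_2,\dots\}$ with $t_1=t$, the last ratio equals $\exp\bigl(-\sum_{j\ge2}g(t_j,\Lambda\setminus\{t_1,\dots,t_{j-1}\})\bigr)$.
We show by induction on $|\Lambda\cup\Lambda'|$ that
\begin{equation}\label{eq:decay}
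|g(t,\Lambda)-g(t,\Lambda')|\le e^{-\ell},\qquad\ell:=\dist(t,\Lambda\mathbin{\triangle}\Lambda').
\end{equation}
The functions $\log(1+s)$ and $e^{-s}$ are $1$-Lipschitz for $s\ge0$, so we may compare the sums in~\eqref{eq:recursion} term by term.
A polymer occurring in only one of them has $|A|\ge\ell$ and contributes at most $w(A)\le w(A)e^{|A|-\ell}$.
For a polymer occurring in both, every $t_j$ is within distance $|A|$ of $t$, so by induction the two terms differ by at most $w(A)|A^+|e^{|A|-\ell}$.
Summing with~\eqref{eq:small} proves~\eqref{eq:decay}.

Let $\preceq$ be the lexicographic order.
By~\eqref{eq:decay}, $g(0,\{t\in[-n,n]^d\mid t\preceq0\})$ converges as $n\to\infty$, uniformly in $w$.
Its limit $f(w)$ is therefore continuous.
Finally,
\[
\log\Xi_w(\Lambda)=\sum_{t\in\Lambda}g(t,\{t'\in\Lambda\mid t'\preceq t\}),
\]
and by~\eqref{eq:decay} the term of $t$ is within $e^{-\dist(t,\partial\Lambda)}$ of $f(w)$.
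These errors add up to at most $c|\partial\Lambda|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
For $q\in Q$ and $b\ge0$, define weights by recursion on $|V(A)|$:
\begin{equation}\label{eq:weights}
w_q^b(A):=\min\Bigl\{\eps^{|A|},\ \frac{W_q(A)}{e^{b|V(A)|}\,\Xi_{w_q^b}(I(A))}\Bigr\}.
\end{equation}
Each weight is continuous in $(b,h)$.
By Lemma~\ref{lem:gas}, so is $\pi_q(b):=b+f(w_q^b)$, which is at least $b$.
Let $p:=\max_q\pi_q(h_q)$, and call $q$ stable if it attains the maximum.
This is a closed condition on $h$.
For stable $q$ put $b_q:=h_q$.
For any other $q$, the intermediate value theorem gives $b_q>h_q$ with $\pi_q(b_q)=p$.
Write $w_q$ and $\Xi_q$ for the weights and partition functions at $b=b_q$.
Lemma~\ref{lem:gas} now reads
\begin{equation}\label{eq:equal}
e^{p|\Lambda|-c|\partial\Lambda|}\le e^{b_q|\Lambda|}\,\Xi_q(\Lambda)\le e^{p|\Lambda|+c|\partial\Lambda|}\qquad\text{for \emph{every} }q\in Q.
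\end{equation}

We claim that at $b=b_q$ the fraction in~\eqref{eq:weights} is at most $\eta^{|A|}$, and hence equals $w_q(A)$.
If the claim holds for all polymers in a solid set $\Lambda$, then~\eqref{eq:external} and $h_q\le b_q$ give
\begin{equation}\label{eq:compare}
Z_q(\Lambda)\le e^{b_q|\Lambda|}\sum_{\cA\text{ external in }\Lambda}\ \prod_{A\in\cA}w_q(A)\,\Xi_q(I(A))=e^{b_q|\Lambda|}\,\Xi_q(\Lambda),
\end{equation}
where the equality sorts compatible families by their outermost members.

We prove the claim for all $q$ at once, by induction on $|V(A)|$.
By the induction hypothesis, \eqref{eq:compare} applies to $J\setminus A^+$ for each hole $J$ of $A$.
These sets partition $I(A)$, and their boundaries are disjoint subsets of $A^+$.
So~\eqref{eq:holes}, \eqref{eq:equal}, and $b_q\ge0$ yield
\[
\frac{W_q(A)}{e^{b_q|V(A)|}\,\Xi_q(I(A))}
\le\bigl(Me^{3^d-\beta\tau}\bigr)^{|A|}\,\frac{e^{p|I(A)|+c|A^+|}}{e^{p|I(A)|-c|A^+|}}\le\eta^{|A|},
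\]
as claimed.

For stable $q$, \eqref{eq:compare} is an equality term by term.
The external contours under $\P^h_{q,\Lambda}$ thus have the law of the outermost polymers of the gas with weights $w_q$.
That gas contains $A_1,\dots,A_n$ with probability at most $\prod_iw_q(A_i)$, as one sees by deleting them.
Since $w_q(A)\le\min\{\eta^{|A|},W_q(A)\}$, this proves~\eqref{eq:bound}.
\end{proof}

\subsubsection{Deduction of Theorem~\ref{thm:main}}

Let $Q_\beta$ be the set of stable labels at $h=0$.
In a configuration of $\Omega_q(\Lambda)$, a cell that is not $q$-correct lies in $V(A)$ for some external contour $A$.
Hence, whenever $q$ is stable at $h$,
\begin{equation}\label{eq:onecell}
\P^h_{q,\Lambda}(t\text{ is not }q\text{-correct})\le\sum_{A:\,t\in V(A)}\min\bigl\{\eta^{|A|},W_q(A)\bigr\}\le\frac14.
\end{equation}

\begin{proof}[Proof of (a)]
The measures $\P^0_{q,\Lambda}$ are finite-volume Gibbs distributions, so any subsequential limit $\P=\P^q_\beta$ along the cubes $[-n,n]^d$ is Gibbs.
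In~\eqref{eq:onecell}, the finitely many polymers with $|A|<\Delta_q/\tau$ satisfy $W_q(A)\le M^{|V(A)|}e^{-\beta\Delta_q}$, and the others satisfy $\eta^{|A|}\le\eps^{|A|}e^{-(\beta-\beta_0)\Delta_q}$.
Thus $\P(F\text{ is not }q\text{-correct})\le Ce^{-\beta\Delta_q}$, which gives the estimate for every $q'$.

Next, sample $X$ and $X'$ independently from $\P^0_{q,\Lambda}$ and $\P^0_{q,\Lambda'}$.
Suppose that they disagree along a path from $t$ to a cell at distance $R$.
The path is covered by the sets $V(A)$ of their external contours.
Taking a shortest chain, we find distinct polymers $A_1,\dots,A_n$, each an external contour of $X$ or $X'$, with
\[
t\in V(A_1),\qquad V(A_{i+1})\cap V(A_i)^+\ne\varnothing,\qquad\sum_i|A_i|\ge R.
\]
By~\eqref{eq:bound}, a given such chain occurs with probability at most $e^{-R}\prod_i2(e\eps)^{|A_i|}$.
Summing over $A_n,\dots,A_1$ with~\eqref{eq:small} bounds the probability that such a path exists by $e^{-R}\sum_{n\ge1}2^{-n}=e^{-R}$.
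The event is local, so the bound passes to the limit.
Therefore, if $\P'$ is any $\cL^F$-translate of $\P$, all clusters of disagreement are finite $\P\otimes\P'$-almost surely.
The same then holds for any Gibbs measure $\P'\ll\P$.

This property forces $\P'=\P$.
Indeed, fix a finite set $K$, and let $D$ be the union of $K$ and the disagreement clusters meeting $K^+$.
On the event $D=D_0$, the two configurations agree on $\partial D_0$.
By the Gibbs property, exchanging them in $D_0$ preserves the measure on this event, and it clearly preserves the event.
Summing over $D_0$ shows that $X_K$ and $X'_K$ have the same law.

Thus $\P$ is $\cL^F$-invariant.
It is also extremal, since each term of a proper convex decomposition of $\P$ is absolutely continuous with respect to $\P$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $h_q=\kappa$ and let the other components of $h$ vanish, where $\kappa>0$ is so small that $q$ is still not stable.
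Choose a label $r\ne q$ that is stable at $h$.
Let $\Lambda$ be a cube of side $n$, and let $N$ count its $q$-correct cells.

At fixed $\beta$, the boundary condition affects the partition function in $\Lambda$, with or without the factor $e^{\kappa N}$, only by a factor $e^{O(n^{d-1})}$.
To see this, erase the two outer layers of cells.
This map is onto the configurations in the remaining cube, since the second layer may be left empty.
It is at most $e^{O(n^{d-1})}$-to-one, and it changes the energy and $N$ by $O(n^{d-1})$.
Using Jensen's inequality twice and then~\eqref{eq:onecell}, we obtain for any Gibbs measure
\[
\kappa\,\E N\le\log\E e^{\kappa N}\le\log\frac{Z^h_r(\Lambda)}{Z^0_r(\Lambda)}+O(n^{d-1})
\le\kappa\,\E^h_{r,\Lambda}N+O(n^{d-1})\le\frac{\kappa n^d}{4}+O(n^{d-1}).
\]
Divide by $\kappa n^d$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $X$ attain $\Delta_q$ and agree with $\oX^q$ outside a finite set $\Lambda$.
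Let $\alpha$ be the probability of agreeing with $\oX^q$ on $\Lambda^+$.
The disjoint event of agreeing with $X$ on $\Lambda^+$ has probability $\alpha e^{-\beta\Delta_q}$, so $1-\alpha\ge e^{-\beta\Delta_q}/2$.
By invariance, $1-\alpha\le|\Lambda|\,\P(F\text{ is not }q\text{-correct})$.
\end{proof}

\section{Applications}

\subsection{Models with finitely many tilings}

We verify the assumptions by means of the Voronoi allocation, as is done in~\cite[Section~3]{He}.

\begin{lemma}\label{lem:tilings}
Let the tiles be closed polygons in $\R^2$ with $\mu_i\le p_*\Area(T_i)$.
Suppose that the configurations that tile the plane using only tiles with $\mu_i=p_*\Area(T_i)$ form a finite non-empty set.
Then Assumptions~\ref{asm:1} and~\ref{asm:2} hold, and these tilings are the perfect configurations.
\end{lemma}

\begin{proof}
Let $\lambda$ be Lebesgue measure, and share each point equally among the tiles nearest to it.
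This rule is covariant and sums to one.
For fixed $x$ and $s$, the value $\phi_x(s\mid X)$ depends on finitely many sites, which gives semi-continuity.
Each tile receives its own interior, so the excesses are non-negative.
They all vanish exactly when only tiles with equality occur and the uncovered set, which is open, is empty.

The perfect configurations are periodic, since translations permute this finite set.
If $X$ contains $x\in\oX^q$ and all the tiles of $\oX^q$ touching $T_x$, then every point outside $T_x$ is strictly closer to another tile, so $x$ receives just $T_x$, up to a null set.
Any sufficiently large dilate of a common supercell therefore satisfies Assumption~\ref{asm:2}.
\end{proof}

\subsection{Congruent perfect configurations}

A \textbf{symmetry} is a permutation $\sigma$ of the set of all particles with $\mu_{\sigma x}=\mu_x$ and $\sigma\Omega=\Omega$.

\begin{corollary}\label{cor:symmetry}
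For large $\beta$, if $q\in Q_\beta$ and a symmetry maps $\oX^q$ to $\oX^r$, then $r\in Q_\beta$.
In particular, \cite[Theorem~2.3]{He} holds as stated when all chemical potentials are equal and all perfect configurations are related by symmetries.
\end{corollary}

\begin{proof}
The image of $\P^q_\beta$ under the symmetry $\sigma$ is Gibbs.
If a given cell is not $r$-correct in $\sigma X$, then one of $L:=3^dk|\bG\cap F|$ specified particles lies in $X\mathbin{\triangle}\oX^q$.
This has probability at most $LCe^{-\beta\Delta_q}$, which is less than $3/4$ for large $\beta$.
Now apply Theorem~\ref{thm:main}(b).
\end{proof}

For a polyomino fluid with equal chemical potentials and a finite, non-zero number of tilings, it follows that at each large $\beta$ at least one full congruence class of tilings generates phases satisfying~\eqref{eq:claim}.
The coexistence of non-congruent classes, asserted in~\cite{He} for the $Z$-pentomino and the diamond-octagon mixture, does not follow from the assumptions.
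We do not determine $Q_\beta$ for those two models.

\subsection{Square-domino mixtures}

We finish with the counterexample, whose proof does not use Theorem~\ref{thm:main}.
It is a variant of the hard-core model with parity-dependent activities studied in~\cite{Hag}.
Let $\bL=\bG=\Z^2$ and
\[
T_1=[0,1]^2,\qquad T_2=[-\tfrac12,\tfrac12]^2,\qquad T_3=[0,2]\times[0,1],\qquad(\mu_1,\mu_2,\mu_3)=\mu\,(1,1,\theta).
\]
Here $1\le\theta<2$, and $\mu=(2+\theta^2)^{-1/2}$ matches the normalization in~\cite{He}.
Then $z=e^{\beta\mu}$, and we put $y:=z^{\theta-2}$.

\begin{proposition}\label{prop:counter}
This model satisfies Assumptions~\ref{asm:1} and~\ref{asm:2}.
Its perfect configurations are the tilings $\oX^1$ by $T_1$ and $\oX^2$ by $T_2$.
For every $\beta>0$ and every $\cL^F$-invariant Gibbs measure $\P$,
\[
\P(F\text{ is }2\text{-correct})\le\frac34,\qquad\P(F\text{ is }1\text{-correct})\le\frac1{1+z^{\theta-2}}.
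\]
Thus~\eqref{eq:claim} fails for $q=2$, even with equal chemical potentials.
If $\theta>1$, it fails for $q=1$ as well.
\end{proposition}

\begin{proof}
Suppose that a tiling by $T_1$ and $T_2$ contains $a+T_1$.
A square of side $1/2$ adjoining half of one of its edges can only be covered by the neighboring translate of $T_1$, because the translate of $T_2$ containing it overlaps $a+T_1$.
So $\oX^1$ and $\oX^2$ are the only such tilings, and Lemma~\ref{lem:tilings} applies with $p_*=\mu$.

By the Gibbs property, a domino at the origin is $y$ times as likely as the two $T_1$-squares that it would replace.
These events are disjoint, which gives the second bound.

For the first, let $n$ be even, and consider the model on the sites $\{0,\dots,n-1\}^2$ with no particles outside and no domino at a site of the last column.
Let $U_1$ be the set of sites $a$ for which $a+T_1$ is covered by a tile of type $1$ or $3$, and let $U_2$ be the set of sites carrying type $2$.
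The only constraint on the pair $(U_1,U_2)$ is that $a_2-a_1\notin\{0,1\}^2$ for $a_1\in U_1$ and $a_2\in U_2$.
Its weight is $z^{|U_1|+|U_2|}G(U_1)$, where $G(U)$ is the sum of $y^{|m|}$ over all matchings $m$ of horizontal edges within $U$.
Reflecting in the center of the box and exchanging $U_1$ with $U_2$ preserves the constraint, and $G$ is invariant under the reflection.
Hence $G(U_2)/G(U_1)$ has expectation one.

A horizontal edge is determined by its left end, and $U_1\cap U_2=\varnothing$, so $G(U_1)\le(1+y)^{n^2-|U_2|}$.
At least $|U_2|-n^2/2$ edges of the horizontal perfect matching of the box lie within $U_2$, so $G(U_2)\ge(1+y)^{|U_2|-n^2/2}$.
It follows that $(1+y)^{2|U_2|}$ has expectation at most $(1+y)^{3n^2/2}$.
Erasing boundary layers, as in the proof of Theorem~\ref{thm:main}(b), shows that the same bound holds under $\P$ up to a factor $e^{O(n)}$.
By Jensen's inequality, $\E|U_2|\le\frac34n^2+O(n)$.
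On the other hand, invariance gives $\E|U_2|\ge n^2\,\P(F\text{ is }2\text{-correct})$.
Letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
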